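\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\last}{last}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}

\title{Eight-Partitioning Points in 3D in $\Theta(n\log\log n)$ Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Three planes form an \emph{eight-partition} of $n$ points in $\R^3$ if no open octant contains more than $n/8$ of the points. By a theorem of Hadwiger, such planes exist even if the normal of one of them is prescribed. The fastest known algorithm for finding them, due to Aronov, Basit, Ramesh, Tasinato, and Wagner, takes superquadratic time, roughly $n^{7/3}$.

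We give a deterministic algorithm that runs in time $O(n\log\log n)$. It needs no general position assumption, and it also solves the variant in which two of the planes must meet in a line of prescribed direction.

We also prove a matching lower bound. With a prescribed normal, every deterministic decision tree whose queries are arbitrary functions of a bounded number of input points has depth $\Omega(n\log\log n)$. Our algorithm belongs to this model.
\end{abstract}

\section{Introduction}

Cutting a measure or a point set into equal parts by a few hyperplanes is a classical theme of discrete geometry, and a basic step in geometric divide-and-conquer; see the survey~\cite{RS}. Gr\"unbaum~\cite{Gru} asked whether $d$ hyperplanes can always cut a mass distribution in $\R^d$ into $2^d$ equal parts. The answer is positive for $d\le 3$. It is negative for $d\ge5$~\cite{Avis} and, by recent work of Sober\'on~\cite{Sob}, also for $d=4$.

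This paper concerns $d=3$. An \emph{eight-partition} of a set $P$ of $n$ points in $\R^3$ is a triple of planes $(H_1,H_2,H_3)$ such that each of the eight open octants they define contains at most $n/8$ points of $P$. There is enough freedom to impose an additional condition, as in the following two results.

\begin{theorem}[Hadwiger~\cite{Had}; Yao, Dobkin, Edelsbrunner, and Paterson~\cite{YDEP}]\label{thm:had}
For every direction $e$, the set $P$ has an eight-partition with $H_1$ normal to $e$.
\end{theorem}

\begin{theorem}[Aronov, Basit, Ramesh, Tasinato, and Wagner~\cite{ABRTW}]\label{thm:abrtw}
For every direction $e$, the set $P$ has an eight-partition in which $H_1\cap H_2$ is a line of direction $e$.
\end{theorem}

We study the cost of finding these partitions.

\begin{problem}\label{prob}
Given $P$ and $e$, compute an eight-partition of $P$ (a) with $H_1$ normal to $e$, or (b) with $H_1\cap H_2$ a line of direction $e$.
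\end{problem}

In the plane, a four-partition can be found in linear time~\cite{Meg85}, even with perpendicular lines~\cite{FM}. In space, sampling gives an \emph{approximate} eight-partition in linear expected time; see, e.g.,~\cite{EGIT}. The exact problem has appeared much harder. An $O(n^6)$ algorithm for Problem~\ref{prob}(a) goes back to~\cite{YDEP}. Aronov et al.~\cite{ABRTW} solved it, for points in general position, in time $O^*(nh_2(n))$. Here $h_2(n)$ is the maximum number of halving lines of $n$ points in the plane, and $O^*$ hides polylogarithmic factors. Dey's bound on $h_2(n)$~\cite{Dey} makes this $O^*(n^{7/3})$, and a recent preprint~\cite{OAI} lowers it to $O(n^{7/3-\varepsilon})$ for an unspecified $\varepsilon>0$. No further progress on halving lines can make it quadratic, since $h_2(n)\ge ne^{\Omega(\sqrt{\log n})}$~\cite{Toth}. Aronov et al.\ asked whether time $o(nh_2(n))$ is possible, and whether Theorem~\ref{thm:abrtw} leads to an efficient algorithm. Our first result answers both questions.

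\begin{theorem}[Algorithm]\label{thm:alg}
Both versions of Problem~\ref{prob} can be solved deterministically in time $O(n\log\log n)$ on a real RAM, for arbitrary $P$.
\end{theorem}

One might expect the true complexity to be linear, as in the plane. Our second result shows that it is not, in a broad class of algorithms. Following Moran, Snir, and Manber~\cite{MSM}, call a finite decision tree \emph{$c$-bounded} if each of its queries is a function of at most $c$ input points. The functions are otherwise arbitrary. Thus the model includes orientation tests and all other algebraic predicates on at most $c$ points, of any degree. For $n=8k+7$ points in general position, each of $H_2$ and $H_3$ in Problem~\ref{prob}(a) passes through exactly three input points, and a leaf of the tree must name these two triples.

\begin{theorem}[Lower bound]\label{thm:lower}
Fix $c$. Every $c$-bounded decision tree that solves Problem~\ref{prob}(a), for a fixed $e$ and all sets of $n=8k+7$ points in general position, has depth $\Omega(n\log\log n)$.
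\end{theorem}

The algorithm of Theorem~\ref{thm:alg} is $c$-bounded for an absolute constant $c$. Hence the complexity of Problem~\ref{prob}(a) in this model is $\Theta(n\log\log n)$.

As in~\cite{Had,ABRTW}, we first split $P$ by $H_1$ and then look for $H_2$ along the curve of planes that bisect both halves. Aronov et al.\ construct this curve, which may have $\Theta(nh_2(n))$ vertices, and search among pairs of its vertices using winding numbers. We never construct it. Given $H_1$ and $H_2$, there is a unique pair of parallel planes each of which bisects two opposite quadrants. Such pairs are in the spirit of Cole's parallel planes partitions~\cite{Cole} and of the Yao--Yao partition~\cite{YY}. We use them to two-color the curve so that its ends have different colors and the color changes only at eight-partitions (Section~\ref{sec:top}). A color change is then found by parametric search~\cite{Meg83}, run on a shallow version of the octant tree of~\cite{YDEP} (Section~\ref{sec:alg}). For the lower bound (Section~\ref{sec:lower}), we hide a permutation of about $\sqrt{\log n}$ symbols in a point set in such a way that every solution nearly reveals it.

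Theorem~\ref{thm:lower} does not cover randomized algorithms, or queries that combine an unbounded number of points. It also says nothing about Problem~\ref{prob}(b), or about eight-partitions with no prescribed direction. Whether linear time is possible in these settings remains open.

\section{The topological result}\label{sec:top}

\subsection{Notation and preliminaries}

We take $e$ along the $z$-axis in Problem~\ref{prob}(a) and along the $x$-axis in Problem~\ref{prob}(b). Except in Appendix~\ref{app}, we assume that $n=8k+7$ and that $P$ is in \emph{general position}: no four points are coplanar, no two have the same $z$-coordinate, and no three lie on a plane parallel to the $x$-axis. In either version, the three planes then contain at most seven points altogether. Hence each open octant of a solution contains exactly $k$ points, and $H_1,H_2,H_3$ contain exactly $1,3,3$ points in version (a) and exactly $2,2,3$ points in version (b).

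We write $\med_S\phi$ for the median of a function $\phi$ on a set $S$ of odd size. We will repeatedly use the following fact: the zero of a strictly monotone continuous function depends continuously on any parameters in which the function is jointly continuous.

\begin{observation}\label{obs:ham}
Let $\phi,v$ be affine functions. Let $R\subset\{v\ge0\}$ and $B\subset\{v\le0\}$ have odd sizes, and let at least one of them avoid $\{v=0\}$. There is a unique pair $(b,c)$ such that $\phi-bv-c$ has median $0$ on both $R$ and $B$. It depends continuously on the data.
\end{observation}

\begin{proof}
The function $\med_R(\phi-bv)-\med_B(\phi-bv)$ is continuous, and it decreases in $b$ at a rate bounded away from zero.
\end{proof}

Given affine coordinates $(u,v,w)$ on $\R^3$, we number the open quadrants as
\[
Q_1=\{u>0,v>0\},\quad Q_2=\{u<0,v>0\},\quad Q_3=\{u<0,v<0\},\quad Q_4=\{u>0,v<0\}.
\]

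\begin{definition}
A \emph{frame} consists of affine coordinates $(u,v,w)$ and four sets $S_1,\dots,S_4\subset\R^3$ of $2k+1$ points each. We require that $P\cap Q_i\subseteq S_i\subset\overline{Q_i}$ for all $i$, and that $S_i\subset Q_i$ for at least three values of $i$. For a frame, put
\[ f_i(a,b)=\med_{S_i}(w-au-bv). \]
\end{definition}

\begin{lemma}[Parallel planes]\label{lem:par}
In every frame there is a unique pair $(a^*,b^*)$ at which $f_1=f_3$ and $f_2=f_4$. It depends continuously on the frame.
\end{lemma}

\begin{proof}
The $f_i$ are Lipschitz. The difference $f_1-f_3$ decreases in both $a$ and $b$, while $f_2-f_4$ increases in $a$ and decreases in $b$. All four rates are bounded away from zero, because in each pair at least one set lies in its open quadrant. So $\{f_1=f_3\}$ is the graph of a decreasing homeomorphism $b=b_{13}(a)$ of $\R$, and $\{f_2=f_4\}$ is the graph of an increasing homeomorphism $b=b_{24}(a)$. These graphs cross exactly once. Continuity follows from the fact above, applied first to $b_{13},b_{24}$ and then to the zero of $b_{13}-b_{24}$.
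\end{proof}

The \emph{gap} of the frame is $g=f_1(a^*,b^*)-f_2(a^*,b^*)$. It is continuous as well. If $g=0$, let $c$ be the common value of the four medians. The plane $w=a^*u+b^*v+c$ leaves at most $k$ points of each $S_i$ on either open side. Together with $H_1=\{v=0\}$ and $H_2=\{u=0\}$, it therefore forms an eight-partition. \emph{Our goal is to find a frame with zero gap.}

Say that the plane $w=au+bv+c$ has \emph{type} $(X,Y)\in\{+,-\}^2$ in a frame if, at $(a,b)$,
\[ X(f_1-c)\ge0\ge X(f_2-c)\qquad\text{and}\qquad Y(f_4-c)\ge0\ge Y(f_3-c). \]
A plane may have several types, or none.

\begin{lemma}\label{lem:type}
Suppose that $g\ne0$ and that the plane $w=au+bv+c$ has type $(X,Y)$.
\begin{enumerate}[(i)]
\item If $X=Y$, then $a^*-a$ is nonzero and has sign $X$.
\item If $X\ne Y$ and $a=a^*$, then $g$ has sign $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replacing $w$ by $-w$ negates $X$, $Y$, $a$, $a^*$, and $g$, so we may assume $X=+$.

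(i) At $(a,b)$ we have $f_1,f_4\ge c\ge f_2,f_3$. Hence $b_{24}(a)\le b\le b_{13}(a)$, which gives $a\le a^*$. If $a=a^*$, then $b=b^*$. All four medians then equal $c$, contradicting $g\ne0$.

(ii) At $(a^*,b)$ we have $f_1\ge f_4$ and $f_3\ge f_2$. The function $f_1-f_4$ decreases in $b$, the function $f_3-f_2$ increases in $b$, and both equal $g$ at $(a^*,b^*)$. The first shows that $g\ge0$ if $b^*\le b$, and the second shows that $g\ge0$ if $b^*\ge b$.
\end{proof}

We now normalize the coordinates. Translate so that $\med_Pz=0$. Call the $4k+3$ points with $z>0$ \emph{red} and the $4k+3$ points with $z<0$ \emph{blue}. By Observation~\ref{obs:ham}, after a substitution $y\mapsto y-bz-c$, the function $y$ has median $0$ on both colors. These changes preserve general position, horizontal planes, and the direction of the $x$-axis. The plane $H_0=\{y=0\}$ contains one point of each color and no other point of $P$. So the coordinates $(u,v,w)=(y,z,x)$ and the sets $S_i=P\cap Q_i$ form a frame $\F_0$. Denote its values of $a^*,b^*,g$ by $a_0,b_0,g_0$. Since no four points are coplanar, $g_0\ne0$. Replacing $x$ by $-x$ if necessary, we assume
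\[ g_0<0. \]

\subsection{A path of frames for a prescribed normal}

For $t\in\R$, let $u_t=x-ty-b(t)z-c(t)$ have median $0$ on both colors. For all but finitely many $t$, the plane $\{u_t=0\}$ contains exactly one point of each color. The coordinates $(u,v,w)=(u_t,z,y)$ and the sets $S_i=P\cap Q_i$ then form a frame $\F(t)$.

At each remaining, \emph{critical}, value of $t$, the plane contains two points $p,q$ of one color and one point of the other. One open quadrant, of the color of $p$ and $q$, then contains only $2k$ points of $P$. Adding to these any point of the segment $pq$ gives a frame. Both one-sided limits of $\F$ at $t$ are frames of this form, with added point $p$ or $q$. If they differ, we \emph{bridge} the jump by moving the added point along $pq$. The result is a continuous path $\Gamma$ of frames, each lying over some value $t$.

In every frame of $\Gamma$, the plane $H_0$ has equation $w=0$. Define
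\[
\kappa=\begin{cases}a_0-t&\text{if } f_1(0,0)\ge f_2(0,0),\\ a^*&\text{otherwise,}\end{cases}
\qquad\qquad
\chi=\begin{cases}1&\text{if $g>0$ and $\kappa>0$,}\\ 0&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{prop:normal}
The color $\chi$ is locally constant along $\Gamma$ at every frame with $g\ne0$. It equals $1$ as $t\to-\infty$ and $0$ as $t\to+\infty$.
\end{proposition}

\begin{proof}
Fix a frame $\F$ of $\Gamma$ over $t$. In this proof $f_i$ stands for $f_i(0,0)=\med_{S_i}y$.

\smallskip\noindent\textbf{Step 1: $H_0$ has a type in $\F$.}
If $f_1$ and $f_2$ were both positive, then $S_1\cup S_2$ would contain $2k+2$ points with $y>0$. An added point with $y>0$ can be replaced by an endpoint of its segment with $y>0$. So there would be $2k+2$ red points with $y>0$, which is false. In the same way $f_1$ and $f_2$ are not both negative, and the same holds for $f_3$ and $f_4$. Thus $H_0$ has a type. It has one with $X=+$ if $f_1\ge f_2$, and one with $X=-$ if $f_1\le f_2$.

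\smallskip\noindent\textbf{Step 2: every type of $H_0$ in $\F$ is a type of $\{u_t=0\}$ in $\F_0$.}
Suppose $f_1\ge0\ge f_2$. The first inequality implies that at most $k$ red points have $u_t>0$ and $y<0$. So $u_t$ has nonpositive median on the $2k+1$ red points with $y<0$. Likewise, the second implies that $u_t$ has nonnegative median on the red points with $y>0$. These are the two conditions for $X=+$ in $\F_0$. The other sign and the other color are symmetric.

\smallskip\noindent\textbf{Step 3: local constancy.}
Near a frame with $g<0$ we have $\chi=0$. Suppose $g>0$. In $\F_0$, the plane $\{u_t=0\}$ has first coefficient $t$. In $\F$, the plane $H_0$ has first coefficient $0$. Applying Lemma~\ref{lem:type} in both frames, we obtain:
\begin{itemize}
\item if $H_0$ has type $(Y,Y)$, then $a_0-t$ and $a^*$ are nonzero and both have sign $Y$;
\item if $H_0$ has type $(+,-)$, then $a_0-t\ne0$, since $g_0<0$;
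\item if $H_0$ has type $(-,+)$, then $a^*\ne0$, since $g>0$.
\end{itemize}
Therefore $a_0-t\ne0$ when $f_1\ge f_2$, and $a^*\ne0$ when $f_1\le f_2$. When $f_1=f_2$, both values of $X$ are available, so the first case applies and the two numbers have the same sign. By continuity, the sign of $\kappa$ is constant near $\F$.

\smallskip\noindent\textbf{Step 4: the ends.}
By the continuity in Observation~\ref{obs:ham}, $u_t/|t|\to\mp y$ as $t\to\pm\infty$. So for large positive $t$, the plane $H_0$ has type $(-,-)$, and $\chi=0$ by Step~3. For large negative $t$, it has type $(+,+)$, and $\F(t)$ has the same sets $S_i$ as $\F_0$. The function
\[ \frac{x-a_0y-b_0z}{t-a_0}=y+\frac{u_t+(b(t)-b_0)z+c(t)}{t-a_0} \]
has equal medians on $S_1$ and $S_3$, and equal medians on $S_2$ and $S_4$. Up to an additive constant, it has the form $w-au-bv$ in $\F(t)$. Hence $g=g_0/(t-a_0)>0$, and $\chi=1$ by Step~3.
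\end{proof}

Since an interval is connected, some frame of $\Gamma$ has zero gap. In particular, this reproves Theorem~\ref{thm:had}.

\subsection{A path of frames for a prescribed line}

\begin{proposition}\label{prop:line}
There is a continuous path $\Gamma'$ of frames, with $\{u=0\}$ and $\{v=0\}$ always parallel to the $x$-axis, from $\F_0$ to a frame with gap $-g_0$.
\end{proposition}

\begin{proof}
For $t\in[0,1]$, let $v=(1-t)z-ty-c$, with $c$ chosen so that $\med_Pv=0$. Let $R$ and $B$ be the points of $P$ with $v>0$ and $v<0$. Both sets have $4k+3$ points, except at finitely many $t$ where $\{v=0\}$ contains two points $p,q$ of $P$. There one of the sets lacks a point, and we bridge the jump by adding to it a point that moves along $pq$.

For each triple $(v,R,B)$ so obtained, let $u=(1-t)y+tz-bv-c'$ have median $0$ on $R$ and on $B$, and let $w=x$. If $\{u=0\}$ contains exactly two points of $R\cup B$, its sides split $R$ and $B$ into the four sets of a frame. Otherwise, by general position, it contains exactly three points of $R\cup B$: the moving point and two points of $P$. This happens only finitely often. Indeed, two points of $P$ lie on just one plane parallel to the $x$-axis, and if that plane differs from $\{v=0\}$, it meets $pq$ at most once. We bridge these jumps exactly as in $\Gamma$. At all times at most one set $S_i$ leaves its open quadrant.

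At $t=0$ the frame is $\F_0$. At $t=1$ we have $v=-y$, and $p,q$ are the red and the blue point on $H_0$. We stop the moving point when it reaches $\{z=0\}$. Then $z$ has median $0$ on both $R$ and $B$, so $u=z$. The four sets of this last frame are the sets $S_2,S_3,S_4,S_1$ of $\F_0$, in this order. The two parallel planes have exchanged roles, so the gap is $-g_0$.
\end{proof}

On $\Gamma'$ we put $\chi=1$ if $g>0$ and $\chi=0$ otherwise. Again the two ends have different colors, and $\chi$ is locally constant wherever $g\ne0$.

\section{The algorithm}\label{sec:alg}

This section proves Theorem~\ref{thm:alg} for points in general position. Appendix~\ref{app} removes that assumption.

A real number is \emph{simple} if it is defined, by a first-order formula of bounded length over the reals, from the coordinates of a bounded number of points of $P$ and a bounded number of real parameters. Points, planes, and affine functions are simple if their coordinates are. We store a simple number as its formula, with pointers to the points involved. A \emph{test} is a first-order statement of the same kind. By quantifier elimination~\cite{BPR}, a test without parameters is a Boolean combination of a bounded number of polynomial inequalities, so it takes constant time. The algorithm inspects $P$ only through such tests, and is therefore $c$-bounded for a constant $c$.

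\paragraph{Preprocessing.}
We use the following result~\cite{Mat,CM}. Given a finite set $Z\subset\R^3$, one can compute deterministically, in time $O(|Z|)$, a subset $A$ of bounded size such that
\[ \left|\frac{|A\cap Q|}{|A|}-\frac{|Z\cap Q|}{|Z|}\right|\le\frac1{100} \]
for every intersection $Q$ of three open half-spaces. The method accesses $Z$ only by listing the subsets that such ranges cut off, which takes only orientation tests.

\begin{lemma}\label{lem:tree}
For $D\le\log n$, in time $O(nD+9^D)$ we can construct at most $8^D$ disjoint open convex polytopes, called \emph{cells}, such that
\begin{enumerate}[(i)]
\item only $O(8^D)$ points of $P$, called \emph{loose}, lie in no cell;
\item the cells met by any one plane contain at most $0.945^Dn$ points in total.
\end{enumerate}
Each cell comes with a list of the points it contains and a list of its $O(D^3)$ vertices, which are simple.
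\end{lemma}

\begin{proof}
Start with a simple open box containing $P$, and subdivide recursively to depth $D$. If the set $Z$ of points in the current polytope has less than a suitable constant size, declare its points loose and discard the polytope. Otherwise compute $A$ as above. Add up to seven points of $Z$ to make its size $7$ modulo $8$, and find an eight-partition of this set by brute force, with $H_1$ horizontal. Each open octant contains at most $|A|/8$ points of $A$, hence at most $0.135|Z|$ points of $Z$. Declare the seven points on the planes loose, and recurse in the open octants.

Three planes cut a fourth into at most seven regions. So a plane meets at most $7^D$ cells, each containing at most $0.135^Dn$ points. Each level takes time $O(n)$. Finding all vertices by brute force takes time $O(8^DD^4)=O(9^D)$.
\end{proof}

Put $m=0.945^Dn+9^D$. A procedure, possibly with real parameters, is \emph{light} if it has the following properties.
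\begin{itemize}
\item It inspects the points and its parameters only through tests, and the real numbers it returns are simple.
\item It runs in time $m\log^{O(1)}n$.
\item Its tests are grouped into $\log^{O(1)}n$ \emph{batches}, and all tests of a batch are specified before any of them is evaluated.
\end{itemize}
The exponents must not depend on $D$. For example, sorting $m\log^{O(1)}n$ simple numbers with Batcher's network~\cite{Bat} is light.

\begin{lemma}[Selection]\label{lem:select}
Let $Q$ be an intersection of a bounded number of simple half-spaces, open or closed, and let $\phi$ be a simple nonconstant affine function. There are light procedures that count $P\cap Q$, that find the $j$th smallest value of $\phi$ on $P\cap Q$, and that list the points of $P$ on $\{\phi=0\}$.
\end{lemma}

\begin{proof}
Test all cell vertices against the planes bounding $Q$. A cell that meets none of these planes lies inside $Q$ or outside it. The other cells and the loose points account for $O(m)$ points, which we test individually. This gives the count. Listing the points on a plane is done in the same way.

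For selection, sort the values of $\phi$ at the vertices of the cells and of the box. By binary search with counting queries, find consecutive distinct values $\alpha<\alpha'$ such that the answer lies in $(\alpha,\alpha']$. A point of $P$ with value in $(\alpha,\alpha']$ is either loose or in a cell that meets the plane $\phi=(\alpha+\alpha')/2$. There are thus $O(m)$ candidates. We sort those in $Q$ and read off the answer from the count at $\alpha$.
\end{proof}

\paragraph{Searching.}
The next lemma is Megiddo's parametric search~\cite{Meg83}, in a form that needs no monotonicity and can be nested. We write $t\pm0$ for one-sided limits.

\begin{lemma}[Search]\label{lem:search}
Let a light procedure compute $\chi(t)\in\{0,1\}$ for $t$ in an interval $(t^-,t^+)$ with simple or infinite endpoints. It may have further parameters. If $\chi(t^-+0)\ne\chi(t^+-0)$, then a light procedure in the remaining parameters finds a simple $t^*$ with $\chi(t^*-0)\ne\chi(t^*+0)$.
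\end{lemma}

\begin{proof}
The statement that a given test holds throughout some small interval to the left of $t$ is itself a test, and likewise on the right. So we can evaluate $\chi(t\pm0)$ by one run each.

We simulate the procedure for all $t$ in the interval at once. As we do so, we shrink the interval while keeping $\chi(t^-+0)\ne\chi(t^+-0)$. Each test of the next batch changes its truth value at $O(1)$ values of $t$, all simple. Sort those that lie in the interval and perform a binary search among them. At a probed value $t$, if $\chi(t-0)\ne\chi(t+0)$, return $t$. Otherwise one of $(t^-,t)$ and $(t,t^+)$ satisfies the invariant, and we keep it. When the binary search ends, every test of the batch is constant on the interval, and the simulation proceeds.

If the simulation ever finished, $\chi$ would be constant on the interval, contrary to the invariant. So some $t^*$ is returned. It is a breakpoint of a single test of the given procedure, so the length of its formula stays bounded. Each batch costs one sort and $O(\log n)$ runs of the given procedure, so the new procedure is light.
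\end{proof}

In particular, if a light procedure evaluates a strictly monotone continuous function that changes sign, then another one finds its zero.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Every set whose median we need consists of the points of $P$ in a simple region, together with at most one simple added point. By Lemma~\ref{lem:select}, computing such a median is light. One application of Lemma~\ref{lem:search} then gives the pair $(b,c)$ of Observation~\ref{obs:ham}. So a light procedure constructs a frame of $\Gamma$ or $\Gamma'$ from its parameters, namely $t$ and the positions of at most two moving points. It also recognizes critical parameters, where for the purpose of Lemma~\ref{lem:search} we assign an arbitrary color.

Further applications of Lemma~\ref{lem:search} give $b_{13}(a)$ and $b_{24}(a)$, and then $a^*$. Thus computing $g$ and $\chi$ is light. We first do this for $\F_0$, to fix the normalization and the number $a_0$.

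For version (a), apply Lemma~\ref{lem:search} to $\chi(\F(t))$, which Proposition~\ref{prop:normal} permits. If the resulting $t^*$ is not critical, then $\F(t^*)$ has zero gap. If it is critical, examine the two frames over $t^*$ with added point $p$ and $q$. Either one of them has zero gap, or they have different colors and $\chi$ is locally constant at both. In the latter case, apply Lemma~\ref{lem:search} to the position of the added point on $pq$. This family of frames is continuous, so the color change we find has zero gap.

For version (b), first examine the frame at $t=1-0$. Unless its gap is zero, its color tells us whether to search in $t\in(0,1)$ or along the last segment of $\Gamma'$. We then proceed as for (a). There is at most one more level, because a bridge of $\Gamma'$ may contain bridges of its own.

Finally, $O(n)$ tests identify the points of $P$ on the three planes. Together with $e$, these points determine the planes.

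\smallskip\noindent\emph{Running time.}
Lemma~\ref{lem:search} is nested only a bounded number of times. The total time is therefore
\[ O\bigl(nD+(0.945^Dn+9^D)\log^{C}n\bigr) \]
for an absolute constant $C$ that does not depend on $D$. Taking $D$ to be a sufficiently large constant multiple of $\log\log n$ gives $O(n\log\log n)$.
\end{proof}

\section{The lower bound}\label{sec:lower}

We first prove a lower bound for a comparison problem on intervals, and then encode that problem in a point set. Throughout, $n=8k+7$ is large, logarithms are binary, and $\Delta$ is a large absolute integer constant. No constant hidden in an $O(1)$ error term depends on $\Delta$. Let $K$ be the power of two with $\frac12\sqrt{\log n}<K\le\sqrt{\log n}$, and put
\[ M=\Delta K!,\qquad G=2KM,\qquad N=\lfloor k/10\rfloor. \]
Note that $G=n^{o(1)}$.

\subsection{A problem on intervals}

Divide $(0,G)$ into $K$ open \emph{zones} of length $2M$, with centers $\bar p_1,\dots,\bar p_K$. Identify the permutations of $\{1,\dots,K\}$ with the numbers $1,\dots,K!$, in lexicographic order. Let $\mu_\pi(j)$ be the first permutation that agrees with $\pi$ up to and including the entry $j$. The \emph{profile} of $\pi$ is the function on $[0,G]$ given on the closure of zone $j$ by
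\[ \eta_\pi(p)=\min\{\Delta\mu_\pi(j),\ M-|p-\bar p_j|\}. \]
It is $1$-Lipschitz and takes integer values at integers. Let $\last(\pi)=\bar p_j$, where $j$ is the last entry of $\pi$.

\begin{observation}\label{obs:mono}
If $\pi<\pi'$, then $\eta_\pi\le\eta_{\pi'}$ everywhere, and $\eta_{\pi'}-\eta_\pi\ge\Delta$ at both $\last(\pi)$ and $\last(\pi')$.
\end{observation}

\begin{proof}
If $j$ belongs to the longest common prefix of $\pi$ and $\pi'$, then $\mu_\pi(j)=\mu_{\pi'}(j)$. Otherwise $\mu_\pi(j)\le\pi<\mu_{\pi'}(j)$. The last entry of either permutation is of the second kind, and $\eta_\pi(\bar p_j)=\Delta\mu_\pi(j)$.
\end{proof}

An instance of the \emph{interval problem} consists of $N$ intervals $[l_1,r_1],\dots,[l_N,r_N]$ in $(0,G)$, with distinct non-integer endpoints. We are promised that they \emph{encode} a permutation $\pi$: for each $p\in[0,G]$, the number of intervals containing $p$ is within $2$ of $\eta_\pi(p)$. Since $\Delta>4$, this $\pi$ is unique. An algorithm may compare an endpoint with another endpoint or with an integer. It must output two permutations, one of which is $\pi$.

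\begin{lemma}\label{lem:adv}
Every deterministic algorithm for the interval problem makes $\Omega(n\log\log n)$ comparisons in the worst case.
\end{lemma}

\begin{proof}
We use the familiar adversary that pushes items down a tree (compare~\cite{ABC}). Each interval has a \emph{range}, an open dyadic subinterval of $(0,G)$, initially of depth $0$. The zones are the dyadic subintervals of depth $\log K$. Each interval is initially \emph{free}. It may later be \emph{fixed}, that is, given definite endpoints, after which its range no longer changes. All answers given so far will remain valid however the free intervals are placed inside their ranges.

If a free interval is compared with a definite number in its range, we replace the range by an open half that avoids the number. If two free intervals with overlapping ranges are compared, we halve one or both ranges to make them disjoint. All other comparisons have forced answers. So a comparison halves at most two ranges, once each.

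Let $n_j$ be the number of intervals, free or fixed, whose range contains zone $j$. As soon as $n_j\le KM+1$, we \emph{close} zone $j$, handling ties in any order. To do so, we append $j$ to the prefix of $\pi$ chosen so far. This determines $\mu_\pi(j)$. We then choose $\Delta\mu_\pi(j)\le M$ free intervals whose ranges contain zone $j$, and fix them as
\[ [\bar p_j-M+i-\tfrac12,\ \bar p_j+M-i+\tfrac12],\qquad 1\le i\le\Delta\mu_\pi(j). \]
There are enough free intervals, since $n_j\ge KM$ at this moment and at most $(K-1)M$ intervals are already fixed. The number of these intervals containing a point of zone $j$ is within $\frac12$ of $\eta_\pi$.

At any time, we can close the remaining zones in any order. We can then make the remaining free intervals tiny, pairwise disjoint, and free of integers and half-integers. The resulting instance is consistent with all answers and encodes the resulting permutation. If three zones were still unclosed, at least six permutations would be possible. So at most two zones are unclosed when the algorithm stops.

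A range of depth at most $\log K-2$ contains four zones, hence a closed one. So at most $K(KM+1)\le N/2$ intervals have such a range. The others have depth at least $\log K-1$, which requires at least $N(\log K-1)/4$ comparisons.
\end{proof}

The point set will make $H_2$ and $H_3$ inspect the profile at two positions $p_1$ and $p_2$, according to the following schedule.

\begin{lemma}[Schedule]\label{lem:sched}
There is a sequence of integer triples $(p_1(s),p_2(s),h(s))$, for $1\le s\le T$ with $T=n^{o(1)}$, divided into consecutive \emph{rounds} $\rho=1,\dots,K!-1$, with the following properties.
\begin{enumerate}[(i)]
\item Each round consists of one or more blocks of $100$ equal triples. Consecutive triples differ by at most $1$ in each entry, and $0\le h\le2M$.
\item Each $p_i$ stays in $[0,G]$, first moves upward, and reverses direction only at $0$ and $G$.
\item For $s$ in round $\rho$, the number $F_\pi(s)=\eta_\pi(p_1(s))+\eta_\pi(p_2(s))-h(s)$ is at least $\Delta$ if $\pi>\rho+1$, and at most $-\Delta$ if $\pi<\rho$.
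\end{enumerate}
\end{lemma}

\begin{proof}
Round $\rho$ begins with $p_1=p_2=\last(\rho)$ and has three phases, all in unit steps. First, $p_1$ continues its zigzag across $[0,G]$ until it reaches $\last(\rho+1)$, while $h=\eta_\rho(p_1)+\eta_\rho(p_2)$. Second, $h$ moves monotonically to $\eta_{\rho+1}(p_1)+\eta_{\rho+1}(p_2)$. Third, $p_2$ continues its zigzag until it reaches $\last(\rho+1)$, while $h=\eta_{\rho+1}(p_1)+\eta_{\rho+1}(p_2)$. Finally, we repeat every triple $100$ times. Thus $T=O(K!\,G)$.

In the first phase $p_2=\last(\rho)$, and in the third $p_1=\last(\rho+1)$. So (iii) holds in these phases by Observation~\ref{obs:mono}. In the second phase, $F_\pi$ moves monotonically between two values that satisfy (iii).
\end{proof}

\subsection{The point set}

Let $L$ be a large integer, to be chosen later. Given an instance of the interval problem, replace the integers $1,\dots,G-1$ and the $2N$ endpoints by distinct multiples of $1/L$ in $(0,1)$, preserving their order. We call these numbers \emph{keys}. We denote them by $m_1,\dots,m_{G-1}$ and, as before, $l_j,r_j$, and we put $m_0=0$ and $m_G=1$. Choose $\delta,\theta>0$ with
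\begin{equation}\label{eq:small}
5\delta+20\theta T<\frac1{2L}.
\end{equation}

For $i=1,2$, let $\xi_i(s)=m_{p_i(s)}$, and let $d_i(s)$ be the total distance that $\xi_i$ has traveled downward up to time $s$. Define
\[
a_i^+(s)=6\bigl(\xi_i(s)+d_i(s)\bigr)+\delta s,\qquad a_i^-(s)=-6d_i(s)-\delta s,\qquad \tau_i(s)=\frac{a_i^+(s)-a_i^-(s)}2.
\]
The sequences $a_i^+$ and $\tau_i$ increase strictly, and $a_i^-$ decreases strictly. All three are smaller than $10T$ in absolute value. By Lemma~\ref{lem:sched}(ii), $d_i(s)$ is either a fixed integer or a fixed integer minus $\xi_i(s)$. So each term of these sequences depends on at most one key.

The point set consists of two \emph{gadgets}, each made of six \emph{columns}. A column has a \emph{base} $(q,z)$ and a multiset of \emph{heights}. For a small $\varepsilon>0$, a height $w$ represents the point
\[ (q-\theta,\ \varepsilon w,\ z)\ \text{ in gadget 1},\qquad (-\varepsilon w,\ q-\theta,\ z)\ \text{ in gadget 2}. \]
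The columns are as follows, where $1\le s\le T$ and $1\le j\le N$. A subscript will indicate the gadget.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
column & base & heights in gadget 1 & heights in gadget 2\\ \hline
$A^\pm$ & $(\pm1,1)$ & all $a_1^\pm(s)$; $k-T$ copies each of $10T$, $-10T$ & all $a_2^\pm(s)$\\
$E^+$ & $(2\theta,-1)$ & all $l_j$ & all $r_j$\\
$E^-$ & $(2\theta,-3)$ & all $-r_j$ & all $-l_j$\\
$C$ & $(1,-2)$ & all $\tau_1(s)$ & see below\\
$B^-$ & $(0,-2)$ & $2N+T$ copies of $0$ & $2k-2N-T$ copies of $0$
\end{tabular}
\end{center}
The column $C_2$ has $2k-4N-T$ points, with heights among $\tau_2(50),\dots,\tau_2(T-50)$. We choose their multiplicities so that, for $50\le s<T-50$, exactly
\begin{equation}\label{eq:C}
\tfrac12|C_2|+s-\tfrac T2+h(s)
\end{equation}
of them have height at most $\tau_2(s)$. This is possible because~\eqref{eq:C} is a nondecreasing integer sequence with values between $0$ and $|C_2|$.

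Put $E_i=E_i^+\cup E_i^-$ and $B_i^+=E_i\cup C_i$. The points of the $A_i^\pm$ are red, and those of the $B_i^\pm$ are blue. We have $|A_i^+|=|A_i^-|$, $|B_i^+|=|B_i^-|$, and
\[ |A_1^+|+|A_2^+|=|B_1^+|+|B_2^+|=2k. \]
The sets $A_i^+,B_i^+$ have $q-\theta\ge\theta$, while $A_i^-,B_i^-$ have $q-\theta\le-\theta$.

Informally, the columns $A^\pm$ are clocks that force $H_2$ and $H_3$ to agree on a time $s$. The columns $E^\pm$ then read the profile at $p_1(s)$ and $p_2(s)$, and balancing the blue points forces $F_\pi(s)=O(1)$.

A \emph{weak solution} consists of two planes and an \emph{assignment} of each gadget point to a closed side of each plane that contains it. We require that each of the four pairs of sides receive between $k-7$ and $k+7$ points of each color.

\begin{lemma}[Decoding]\label{lem:decode}
If $\varepsilon$ is small enough, depending on $n$, $L$, and $\theta$, then in every weak solution the assignment alone determines a round $\rho$ such that the encoded permutation $\pi$ is $\rho$ or $\rho+1$.
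\end{lemma}

\begin{proof}
\textbf{Step 1: the planes are close to $\{y=0\}$ and $\{x=0\}$.}
First take $\varepsilon=0$, so that each column collapses to a single location. A location of multiplicity greater than $k+7$ must lie on one of the planes. This applies to $A_1^+$ and $A_1^-$. Suppose that neither plane contains both. Then one plane $H$ contains only $A_1^+$, and the other plane $H'$ contains only $A_1^-$. The side of $H$ away from $A_1^-$ receives at least $2k-14$ red points. At least $2k-14-2T>k+7$ of them come from $A_1^+$, and these all lie on one side of $H'$, a contradiction.

So one plane, which we call $H_2$, contains the line $\{y=0,z=1\}$. If $H_2\ne\{y=0\}$, then all blue points with $y\ge0$, or all blue points with $y\le0$, lie strictly on one side of it. Either set has $2k+2N+T>2k+14$ points, so $H_2=\{y=0\}$.

Now $H_2$ misses $B_2^-$ and $C_2$, both of multiplicity greater than $k+7$. Hence the other plane $H_3$ contains the line $\{x=0,z=-2\}$. If $H_3\ne\{x=0\}$, then all red points with $x\ge0$, or all red points with $x\le0$, lie strictly on one side of it. Either set has $2k+T>2k+14$ points, so $H_3=\{x=0\}$.

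There are finitely many choices of keys and assignments, and both planes of a weak solution meet the convex hull of the points. By compactness, as $\varepsilon\to0$ the planes of all weak solutions tend uniformly to these two. So for small $\varepsilon$, the plane $H_2$ strictly separates $A_2^+\cup B_2^+$ from $A_2^-\cup B_2^-$, and $H_3$ does the same in gadget 1. Moreover, $H_2$ and $H_3$ are given by $w=\phi_1(q,z)$ and $w=\phi_2(q,z)$ in the coordinates of gadgets 1 and 2, respectively, with $\phi_1,\phi_2$ affine. We write $\phi_i(S)$ for the value of $\phi_i$ at the base of a column $S$.

\smallskip\noindent\textbf{Step 2: balance.}
A point of gadget $i$ is \emph{below} if it is assigned to the side $w\le\phi_i$, and \emph{above} otherwise. For a set $S$ of points in one gadget, let $\nu(S)$ be the number of its points below, minus $|S|/2$. Let $\sigma,\sigma'$ be signs. The side of $H_3$ on which $x$ has sign $\sigma$ and the side of $H_2$ on which $y$ has sign $\sigma'$ together receive
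\[ k-\sigma'\nu(A_1^\sigma)+\sigma\nu(A_2^{\sigma'}) \]
red points. The same formula, with $B$ in place of $A$, counts the blue points. Hence, for all $\sigma,\sigma'$,
\begin{equation}\label{eq:bal}
|\sigma\nu(A_1^\sigma)-\sigma'\nu(A_2^{\sigma'})|\le7,\qquad|\sigma\nu(B_1^\sigma)-\sigma'\nu(B_2^{\sigma'})|\le7.
\end{equation}
In particular, the four numbers $\sigma\nu(A_i^\sigma)$ are within $14$ of one another, and so are the four numbers $\sigma\nu(B_i^\sigma)$.

\smallskip\noindent\textbf{Step 3: the clocks show a common time.}
Let $\psi_i$ be the affine function that agrees with $\phi_i$ at the bases of $A^\pm$ and vanishes at $(0,-2)$. Explicitly,
\[
\psi_i(q,z)=\bar\tau_iq+\bar\xi_i(z+2),\qquad\bar\tau_i=\frac{\phi_i(A^+)-\phi_i(A^-)}2,\qquad\bar\xi_i=\frac{\phi_i(A^+)+\phi_i(A^-)}6.
\]
By~\eqref{eq:bal}, $|\nu(B_2^\pm)|\le N+T/2+7$. Since $|\nu(E_2)|\le N$, it follows that $|\nu(C_2)|\le2N+T/2+7<|C_2|/2$. So each of $B_2^-$ and $C_2$ has points both below and above. Therefore
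\begin{equation}\label{eq:range}
\phi_2=\psi_2\qquad\text{and}\qquad\tau_2(50)\le\bar\tau_2\le\tau_2(T-50).
\end{equation}

Let $s$ be the number of points of $A_2^+$ below. The number of points of $A_2^-$ above is within $14$ of $s$. If $s\le30$, then $\phi_2(A^+)\le a_2^+(45)$ and $\phi_2(A^-)\ge a_2^-(45)$. This gives $\bar\tau_2\le\tau_2(45)$, contrary to~\eqref{eq:range}. Similarly, $s\ge T-30$ would give $\bar\tau_2\ge\tau_2(T-44)$. So $30<s<T-30$.

By Step~2, in both gadgets $\phi_i(A^\pm)$ now lies between $a_i^\pm(s-15)$ and $a_i^\pm(s+15)$. Consequently
\begin{equation}\label{eq:tau}
\tau_i(s-15)\le\bar\tau_i\le\tau_i(s+15).
\end{equation}
In this window $p_i$ changes at most once, so at most one of $\xi_i+d_i$ and $d_i$ changes. It follows that $\bar\xi_i$ is within $5\delta$ of a number $\xi_i^\circ$ lying between $\xi_i(s-15)$ and $\xi_i(s+15)$.

\smallskip\noindent\textbf{Step 4: the planes read the profile.}
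We have $\psi_i(E^\pm)=2\theta\bar\tau_i\pm\bar\xi_i$. By~\eqref{eq:small}, both $\psi_i(E^+)$ and $-\psi_i(E^-)$ are at distance less than $1/(2L)$ from $\xi_i^\circ$. So all keys but at most one compare with these two numbers as they do with $\xi_i^\circ$.

Suppose for the moment that $\phi_i=\psi_i$. Up to an error of $O(1)$, the number of points of $E_1$ below is then $|\{j:l_j<\xi_1^\circ\}|+|\{j:r_j>\xi_1^\circ\}|$. This is $N$ plus the number of intervals containing $\xi_1^\circ$. For $E_2$, we get $N$ minus the number of intervals containing $\xi_2^\circ$. Thus
\begin{equation}\label{eq:read}
\nu(E_1)=\eta_\pi(p_1(s))+O(1),\qquad\nu(E_2)=-\eta_\pi(p_2(s))+O(1).
\end{equation}

We know that $\phi_2=\psi_2$. For gadget 1, we have $\phi_1-\psi_1=\omega(1-z)/3$, where $\omega=\phi_1(0,-2)$. This difference has the sign of $\omega$ at every blue base. If $\omega>0$, then $\nu(B_1^-)=N+T/2$, and comparison with $\psi_1$ gives $\nu(E_1)\ge-O(1)$. Hence $\nu(B_1^+)+\nu(B_1^-)\ge N-O(1)$. If $\omega<0$, the same sum is at most $M-N+O(1)$. But by Step~2 it is at most $14$ in absolute value. So $\omega=0$, and~\eqref{eq:read} holds.

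\smallskip\noindent\textbf{Step 5: the time reveals $\pi$.}
Let $\rho$ be the round of $s$. Since $\phi_i(C)=\bar\tau_i$, inequality~\eqref{eq:tau} gives $\nu(C_1)=s-T/2+O(1)$. By~\eqref{eq:C}, \eqref{eq:range}, and~\eqref{eq:tau},
\begin{align*}
\nu(C_2)&\le s-T/2+h(s)+O(1)\quad\text{unless $\rho$ is the last round,}\\
\nu(C_2)&\ge s-T/2+h(s)-O(1)\quad\text{unless $\rho$ is the first round.}
\end{align*}
If $\pi>\rho+1$, then $\rho$ is not the last round. By~\eqref{eq:read} and Lemma~\ref{lem:sched}(iii),
\[ \nu(B_1^+)-\nu(B_2^+)\ge F_\pi(s)-O(1)\ge\Delta-O(1). \]
If $\pi<\rho$, then $\rho$ is not the first round, and this difference is at most $-\Delta+O(1)$. For large $\Delta$, both cases contradict~\eqref{eq:bal}. Hence $\pi\in\{\rho,\rho+1\}$.

Finally, $s$ can be read from the assignment. Of the two planes, $H_3$ is the one that does not split $A_1^+$. The number $s$ counts the points of $A_2^+$ assigned to the same side of $H_3$ as $A_1^+$.
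\end{proof}

\subsection{The reduction}

The last step is the Ramsey argument of Moran, Snir, and Manber~\cite{MSM}, which turns bounded queries into comparisons.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Assume $c\ge4$. Extend the given tree by $O(n)$ orientation queries, so that each leaf knows the side of every point with respect to $H_2$ and $H_3$.

Add seven points at the origin to the $8k$ gadget points. Then displace each of the $n$ points by a small vector that does not depend on the keys. For fixed $L$ there are finitely many choices of keys, so generic displacements give general position for all of them.

Consider an eight-partition of the displaced set with $H_1$ horizontal. Every open octant contains exactly $k$ points. So $H_1$ passes through one of the seven added points and separates red from blue. Assign the points on $H_2$ and $H_3$ to sides arbitrarily. Then each pair of sides receives between $k-7$ and $k+7$ gadget points of each color. If the displacements are small enough, this is also the assignment of a weak solution for the undisplaced gadgets. Indeed, any assignment that occurs for arbitrarily small displacements gives a weak solution in the limit, and there are finitely many assignments. By Lemma~\ref{lem:decode}, the leaf reached therefore determines two candidates for $\pi$.

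Each input point depends on at most one key. So we may regard each query as a function of exactly $c$ keys. Color each $c$-element subset of $\{1/L,\dots,(L-1)/L\}$ by the list of answers to all queries of the tree, over all $c!$ ways of giving these values to the keys of the query. The number of colors is bounded in terms of the tree alone. For large $L$, Ramsey's theorem yields a set $\Omega$ of $G-1+2N$ values all of whose $c$-element subsets have the same color. When the keys are distinct elements of $\Omega$, the answer to each query depends only on the order of its $c$ keys.

Given an instance of the interval problem, give its keys the values in $\Omega$, in order. We can follow the tree using at most $\binom c2$ comparisons per query, and the leaf solves the instance. By Lemma~\ref{lem:adv}, the extended tree has depth $\Omega(n\log\log n)$, and hence so does the original one.
\end{proof}

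\appendix
\section{Limit arguments}\label{app}

We extend Theorem~\ref{thm:alg} to an arbitrary set $P$ of $n\ge1$ points. Let $k=\lfloor n/8\rfloor$, and add copies of input points until there are $8k+7$. Following Emiris and Canny~\cite{EC}, replace the $i$th point $p_i$ by $p_i+\varepsilon(i,i^2,i^3)$.

Each degeneracy excluded by general position is the vanishing of a determinant, which is now a polynomial in $\varepsilon$. Its leading coefficient is a generalized Vandermonde determinant in distinct positive integers, and so is nonzero. Hence the perturbed set is in general position for all small $\varepsilon>0$. Every test reduces to the signs of a bounded number of polynomials in $\varepsilon$ of bounded degree. We can therefore run the algorithm at $\varepsilon=0^+$ with constant overhead.

The three output planes are determined by perturbed points and by $e$, so their coefficients are polynomials in $\varepsilon$ of bounded degree. Each plane passes through a perturbed point. It therefore converges to a plane as $\varepsilon\to0$, which we compute in constant time. A point of $P$ in an open octant of the limit planes lies in the corresponding open octant for all small $\varepsilon$. So each open octant of the limit contains at most $k\le n/8$ points.

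In version (a), the limit of $H_1$ is still normal to $e$. In version (b), the sets $S_i$ lie in the convex hull of the perturbed points, one in each closed quadrant. So the line $H_1\cap H_2$ meets this hull. The limits of $H_1$ and $H_2$ thus either cross in a line of direction $e$ or coincide. If they coincide, replace $H_2$ by any plane that crosses $H_1$ in such a line. Every new open octant is contained in an old one, so we still have an eight-partition.

\end{document}
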